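\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pivot}{\textnormal{\textsc{Pivot}}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\Wrap}{\textnormal{\textsc{Wrap}}}

\begin{document}

\title{Cloning Voronoi Diagrams via Gift Wrapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dickerson, Eppstein, and Goodrich showed that the Voronoi diagram of $n$
hidden sites in the plane can be recovered in $O(n\log^2 n)$ time from
$O(n)$ nearest-neighbor queries, when a query reveals either
\begin{enumerate}
\item the coordinates of a nearest site, or
\item its label and its distance from the query point.
\end{enumerate}
Their proof runs a plane sweep that backtracks, supported by a fully
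retroactive dictionary. We give a simpler proof, by a depth-first search of
the Delaunay triangulation in which no step is ever undone. It needs no
general position assumption, and it lowers the query bounds from $4n$ and
$6n-6$ to $3n+1$ and $5n-4$.
\end{abstract}

\section{Introduction}

A service that tells its users where the closest facility is gives away its
list of facilities a little at a time. The \emph{cloning} problem asks how
quickly a user can collect the whole list.

In the formulation of Dickerson, Eppstein, and Goodrich~\cite{deg}, Alice
owns a set $S$ of $n\ge 1$ \emph{sites} in the square $B=[0,1]^2$. Bob knows
$B$, but not $S$ or $n$, and wants to construct the Voronoi diagram $V(S)$.
He may query, or \emph{probe}, any point $p$ of the plane. To a Type-1 query
Alice replies with the coordinates of the site nearest to $p$. To a Type-2
query she replies with the label of that site and its distance from $p$.
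In~\cite{deg} she reports all nearest sites when there is a tie; we use just
one of them, chosen arbitrarily. Time is measured on a real RAM with square
roots, and labels are keys that can be compared in constant time.

\subsection{Related Work}

The main result of Dickerson {\it et al.}~\cite[Theorems 2 and 6]{deg} is
that $V(S)$ can be cloned in $O(n\log^2 n)$ time with at most $4n$ Type-1
queries, or with at most $6n-6$ Type-2 queries. (The latter bound presupposes
$n\ge2$.) They adapt Fortune's plane sweep~\cite{fortune}. A probe may reveal
a site that the sweep line has already passed, so the sweep has to back up
and revise its history. For this they build a fully retroactive dictionary
out of weight-balanced interval trees and priority search trees, following
the dynamic point location method of Cheng and Janardan~\cite{cj}. We know of
no other proof of their result.

They also give an algorithm with $3n+1$ Type-1 queries and $\Theta(n^2)$
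time, based on the polytope probing of Dobkin, Edelsbrunner, and
Yap~\cite{dey}. It maintains the diagram of the known sites and probes its
vertices, so that a probe either confirms a vertex or reveals a site. We
count probes in the same way. Har-Peled {\it et al.}~\cite{hkmr} and Black
and So~\cite{bs26} recover $S$ from $O(n)$ Type-1 queries in any fixed
dimension, but do not obtain near-linear running time. In the plane, the
bound of Black and So is $12n$ queries.

Our tools are classical. Gift wrapping is due to Chand and Kapur~\cite{ck}.
Performing a wrapping step by searching the Dobkin--Kirkpatrick
hierarchies~\cite{dk} of several groups of points is the idea behind Chan's
convex hull algorithm~\cite{chan}. We form the groups by the logarithmic
method of Bentley and Saxe~\cite{bsaxe}. More elaborate structures support
such steps under deletions as well (see Wang~\cite{wang}), but we have no
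deletions.

\subsection{Our Results}

We prove that $V(S)$ can be cloned deterministically in $O(n\log^2 n)$ time
with at most $3n+1$ Type-1 queries (Theorem~\ref{thm:one}) or, for $n\ge2$,
at most $5n-4$ Type-2 queries (Theorem~\ref{thm:two}). Since $3n+1\le 4n$ for
$n\ge1$ and $5n-4\le 6n-6$ for $n\ge2$, this gives the main result
of~\cite{deg} in full. We do not revisit the separate results of~\cite{deg}
on approximate cloning from labels alone.

The observation behind the proof is that Bob never needs the diagram of the
sites he knows. He needs only one of its vertices, next to a vertex that he
has already confirmed. That vertex is given by a minimum over the known
sites, and a minimum does not depend on the order in which the sites were
found. A newly revealed site is therefore just inserted into a set, and the
minimum is taken again. The sweep line, beach line, event queue, and
retroactive dictionary all disappear, and the one geometric search structure
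that remains is static.

\section{An Insertion-Only Structure for Pivoting Circles}

Let $K$ be a finite set of points. A circle is \emph{$K$-empty} if no point
of $K$ is strictly inside it. Suppose that $v$ is the center of a $K$-empty
circle through two distinct points $a$ and $b$. Throughout, ``left of $ab$''
means strictly to the left of the line directed from $a$ to $b$. Let $u$ be
the unit normal pointing to that side, and for $t\ge0$ let $C_t$ be the
circle through $a$ and $b$ with center $v+tu$. A point $s$ is strictly inside
$C_t$ exactly when
\[
 g_s(t)=|v+tu-s|^2-|v+tu-a|^2=g_s(0)-2t\,u\cdot(s-a)
\]
is negative. For $s\in K$ we have $g_s(0)\ge0$, and $g_s$ is decreasing
exactly when $s$ is left of $ab$.

The operation $\Pivot(v,a,b)$ pushes the circle as far as it stays
$K$-empty. If no point of $K$ is left of $ab$, it returns \emph{nil}.
Otherwise it takes a point $c\in K$ left of $ab$ for which the root $t$ of
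$g_c$ is smallest, and returns $(w,c)$, where $w=v+tu$. Thus $w$ is the
center of a $K$-empty circle through $a$, $b$, and $c$. We allow $w=v$.

To compute pivots we use ray shooting in a fixed convex polyhedron.

\begin{fact}[Dobkin and Kirkpatrick~\cite{dk}]
A set of $m$ closed halfspaces in $\R^3$ can be preprocessed
deterministically in $O(m\log m)$ time so that, given a ray starting in their
intersection, one can find in $O(\log m)$ time a halfspace that the ray
leaves first, or determine that it leaves none.
\end{fact}

As in the usual lifting of a Voronoi diagram, represent $s$ by the halfspace
\[
 H_s=\{(x,z)\in\R^2\times\R : z\ge 2s\cdot x-|s|^2\}.
\]
The point $(v+tu,\;2a\cdot(v+tu)-|a|^2)$ traces a ray as $t$ grows from $0$,
and it lies in $H_s$ exactly when $g_s(t)\ge0$. So for a fixed set of points
a pivot is one ray shooting query.\footnote{The ray may start on the boundary
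of the intersection. To avoid this, raise it by an infinitesimal
$\varepsilon$. This adds $\varepsilon$ to every $g_s$, which affects the
choice of $c$ only by breaking ties.}

To allow insertions, keep $K$ divided into groups whose sizes are distinct
powers of two, and preprocess each group separately~\cite{bsaxe}. A new point
forms a group of size one, and as long as two groups have equal size we
replace them by their union and preprocess it. In $m$ insertions each point
belongs to $O(\log m)$ groups and costs $O(\log m)$ time in each. To pivot,
shoot the ray in each of the $O(\log m)$ current groups and take the earliest
exit. This proves the following.

\begin{lemma}\label{lem:pivot}
Starting from $K=\emptyset$, any sequence of $m$ insertions and pivots can be
performed online in $O(m\log^2 m)$ time.
\end{lemma}

\section{Exact Query Probes}

It is enough to find $S$, since $V(S)$ can then be computed in $O(n\log n)$
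time by any standard algorithm~\cite{bkos}.

\paragraph{Overview of the Algorithm.}
We use a \emph{frame}: a counterclockwise triangle $f_1f_2f_3$ with $B$ in
its interior. Put $S^+=S\cup\{f_1,f_2,f_3\}$, and call a circle \emph{empty}
if it is $S^+$-empty. We also need the center $v_0$ of an empty circle
through $f_1$ and $f_2$. For instance, we may take
\[
 f_1=(-2,-3),\qquad f_2=(2,-3),\qquad f_3=(0,9),\qquad v_0=(0,-3).
\]

Recall the Delaunay subdivision of $S^+$~\cite[Chapter 9]{bkos}. Each empty
circle through three or more points of $S^+$ defines a \emph{face}, the
convex hull of the points of $S^+$ on it. We name a face by the center of its
circle. The faces tile the frame edge to edge, and their vertices are all the
points of $S^+$. By Euler's formula, cutting every face into triangles along
diagonals produces $2n+1$ triangles.

The algorithm keeps a set $K\subseteq S^+$ of \emph{known} points in the
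structure of Lemma~\ref{lem:pivot}. From the start, $K$ contains the corners
of the frame. The algorithm also keeps a set $W$ of visited faces, initially
empty, in a balanced search tree.

It consults Alice only through a subroutine $\Test(w,r)$, which is called
when no known point is at distance less than $r$ from $w$. The test
\emph{passes} if no site is at distance less than $r$ from $w$. Otherwise it
\emph{fails}, and it must then insert a new site into $K$. With Type-1
queries a test is a single probe at $w$: if the site returned is closer than
$r$, it is new, and we insert it.

The whole algorithm is the call $\Wrap(v_0,f_1,f_2)$ to the following
procedure.

\begin{quote}
\begin{tabbing}
9.\quad\=\qquad\=\kill
$\Wrap(v,a,b)$:\\
1.\>\textbf{repeat}\\
2.\>\>$(w,c)\leftarrow\Pivot(v,a,b)$; \textbf{return} if the result is nil\\
3.\>\textbf{until} $w\in W$ or else $\Test(w,|w-a|)$ passes\\
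4.\>\textbf{if} $w\notin W$ or $w=v$ \textbf{then}\\
5.\>\>$W\leftarrow W\cup\{w\}$;\quad $\Wrap(w,a,c)$;\quad $\Wrap(w,c,b)$
\end{tabbing}
\end{quote}

The test in line~3 is run only when $w\notin W$. The condition $w=v$ in
line~4 takes care of faces with more than three vertices.

\paragraph{Correctness and Complexity.}
The analysis does not depend on how tests are carried out.

\begin{lemma}\label{lem:wrap}
The algorithm ends with $K=S^+$. At most $n$ tests fail, and exactly one test
passes at each of the at most $2n+1$ face centers. No other test passes. The
time, including insertions but excluding the other work of the tests, is
$O(n\log^2 n)$.
\end{lemma}

\begin{proof}
Each failed test adds a site to $K$, so at most $n$ tests fail and every
repeat loop ends. Suppose that a loop ends with the pair $(w,c)$. The circle
about $w$ through $a$, $b$, and $c$ is $K$-empty, so its radius is the
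distance from $w$ to $K$. A test at $w$ has passed, either just now or before
$w$ was put in $W$, and the distance from $w$ to $K$ cannot have grown since.
The circle is therefore empty, and $w$ is a face with $a$, $b$, and $c$ among
its vertices. In particular, the calls in line~5 again start from an empty
circle.

Say that a call \emph{enters} a face if it is the first to put that face in
$W$, and that line~5 \emph{cuts off} the triangle $abc$. The first call
enters the face with edge $f_1f_2$. In every later call, $a$ and $b$ are
vertices of a face $v\in W$, and there are two cases.
\begin{itemize}
\item \emph{Face $v$ has a vertex left of $ab$.} Some corner of the frame is
then left of $ab$ too, so the pivot is never nil. Any positive movement of
the circle would put that vertex inside it, so the loop ends with $w=v$. The
call cuts off $abc$ from the part of the face left of $ab$. The two remaining
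parts, possibly empty, lie left of $ac$ and left of $cb$, and are handed to
the two recursive calls.
\item \emph{Face $v$ has no vertex left of $ab$.} Then $ab$ is an edge of
face $v$, which lies on its right. If $ab$ is a side of the frame, the pivot
is nil and the call returns. Otherwise some corner of the frame is left of
$ab$, and the loop ends with $w$ equal to the face across $ab$. If that face
has been entered before, the call returns. If not, the call enters it and
splits it as in the first case.
\end{itemize}
Thus a face, once entered, is triangulated exactly once, and one call of the
second kind is made for each of its edges other than the edge of entry. This
is a depth-first search of the adjacency graph of the faces. That graph is
connected, so every face is entered, and the triangles cut off form a
triangulation of $S^+$. Their corners are all known, so $K=S^+$. A test
passes exactly when a face is about to be entered, which gives the claim
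about passing tests.

Finally, line~5 is executed $2n+1$ times, so there are $4n+3$ calls. There is
one pivot for each call and one more for each failed test. The time bound
follows from Lemma~\ref{lem:pivot}.
\end{proof}

With one probe for each test, we obtain the following.

\begin{theorem}\label{thm:one}
The Voronoi diagram of an unknown set of $n$ sites in $B$ can be cloned in
$O(n\log^2 n)$ time with at most $3n+1$ Type-1 queries.
\end{theorem}

\section{Distance Query Probes}

For Type-2 queries only the test has to change. As in~\cite{deg}, we probe
close to a point where an unknown site has been detected, and we locate a
site from two distances and one further probe. These probes may detect other
unknown sites, which~\cite{deg} goes on to locate recursively. We can simply
leave them for later, because a failed test owes us only one new site, and
any one will do.

\paragraph{Testing a Circle.}
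We store all replies in a balanced search tree, ordered by the $y$- and then
the $x$-coordinate of the probe, and we never probe the same point twice. To
perform $\Test(w,r)$, obtain the distance $d$ from $w$ to $S$, from the tree
if possible and otherwise by a probe. If $d\ge r$, the test passes.

If $d<r$, let $\sigma$ be the horizontal segment of length $(r-d)/3$ with
left endpoint $w$. A site $s$ nearest to a point $x\in\sigma$ satisfies
\[
 |w-s|\le|w-x|+|x-s|\le d+2|w-x|<r,
\]
so it is unknown. We call a probe on $\sigma$ a \emph{sighting} of the site
whose label it returns. This includes the probe at $w$, if we have just made
it. Sightings are kept from one test to the next, in a second tree ordered by
label. Until some unknown site has two sightings, we probe new points of
$\sigma$. (For a new point, go halfway from $w$ to the next probed point on
$\sigma$, or to the far end of $\sigma$ if there is none.)

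A site with two sightings lies on two known circles with distinct centers, so
there are at most two candidates for its position. If only one is in $B$,
that is the site. Otherwise we make a \emph{deciding probe}, not counted as a
sighting, at one candidate. The site is there exactly when the reply is its
label with distance zero, and otherwise it is at the other candidate. We
insert the site into $K$ and report failure.

\begin{lemma}\label{lem:dist}
A passing test uses at most one probe. The failed tests together use at most
two sightings and one deciding probe for each site. Apart from insertions
into $K$, the time is $O(\log n)$ for each test and each probe.
\end{lemma}

\begin{proof}
A site becomes known as soon as it has two sightings, at the cost of at most
one deciding probe, and a known site is never sighted. This gives the counts,
and it also shows that each test ends. Each test and each probe requires
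$O(1)$ operations on trees of size $O(n)$.
\end{proof}

By Lemmas~\ref{lem:wrap} and~\ref{lem:dist}, we can clone $V(S)$ in
$O(n\log^2 n)$ time with at most $5n+1$ Type-2 queries. This is already at
most $6n-6$ when $n\ge7$. The rest of this section serves only to save five
more probes, so as to cover $2\le n\le6$.

\paragraph{Initializing with Fewer Probes.}
Move the origin to the center of $B$. Let $p_1p_2p_3$ be a counterclockwise
equilateral triangle centered there, with one side horizontal, whose
circumradius is a sufficiently large constant $R$. Attach to each $p_i$ the
horizontal unit segment with left endpoint $p_i$. For large $R$ the triangle
contains $B$, and every line through two points of these segments misses $B$.

Probe the three corners, obtaining distances $d_1,d_2,d_3$. Voronoi cells are
convex, so a site that is nearest to all three corners is nearest to every
point of $B$, and must be the only site. Hence if the three labels agree,
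then $n=1$, the three distances determine the site, and we stop.

Otherwise $n\ge2$. Record the three probes as sightings, and if some site has
two of them, locate it as above. While fewer than two sites are known, there
is a corner $p_i$ to which no known site is nearest. Run $\Test(p_i,r)$,
where $r$ is the smaller of $d_i+1$ and the distance from $p_i$ to the known
site, if there is one. As $r>d_i$, this test fails, and its sightings lie on
the unit segment at $p_i$. For each of the first two sites located, then, the
candidates are mirror images in a line that misses $B$. Only one of them is
in $B$, which saves two deciding probes.

We choose the frame only now. Let $\Gamma_i$ be the circle of radius $d_i$
about $p_i$, and put $e_i=p_i/R$. Since $|d_i-R|<1$, these circles, scaled by
$1/R$, converge to the unit circles about the $e_i$ as $R$ grows, uniformly
in $S$. For $\{i,j,k\}=\{1,2,3\}$, the unit circles about $e_i$ and $e_j$
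cross transversally at the origin and at $-e_k$, and $-e_k$ is at distance
$2$ from $e_k$. So for large $R$ we may let $f_k$ be the crossing of
$\Gamma_i$ and $\Gamma_j$ farther from the origin; then $f_k$ lies outside
$\Gamma_k$, and $f_1f_2f_3$ is a frame. Each $\Gamma_i$ is now an empty
circle through a site and two corners of the frame. Hence each $p_i$ is a
face center, and we may take $v_0=p_3$.

Add the corners of the frame to $K$ and call $\Wrap(v_0,f_1,f_2)$. The
passing tests at $p_1$, $p_2$, and $p_3$ use stored replies, which saves
three more probes. In all there are at most $2n-2$ probes in passing tests,
$2n$ sightings, and $n-2$ deciding probes. This proves the following.

\begin{theorem}\label{thm:two}
The Voronoi diagram of an unknown set of $n$ sites in $B$ can be cloned in
$O(n\log^2 n)$ time with at most $5n-4$ Type-2 queries if $n\ge2$, and with
three if $n=1$.
\end{theorem}

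\section{Conclusion and Open Problem}

Exact cloning of a planar Voronoi diagram does not require retroactivity.
Gift wrapping over a growing set of sites attains both the running time of
the sweep algorithm of~\cite{deg} and the query bound of its quadratic-time
alternative. The second logarithmic factor in our time bound comes only from
Lemma~\ref{lem:pivot}. Can $V(S)$ be cloned deterministically with $O(n)$
queries in $O(n\log n)$ time?

\begin{thebibliography}{99}

\bibitem{bsaxe}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1(4):301--358, 1980.

\bibitem{bs26}
H.~Black and G.~So.
Learning nearest-neighbor maps from adaptive queries.
arXiv:2608.07352, 2026.

\bibitem{chan}
T.~M. Chan.
Optimal output-sensitive convex hull algorithms in two and three dimensions.
\emph{Discrete Comput. Geom.}, 16:361--368, 1996.

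\bibitem{ck}
D.~R. Chand and S.~S. Kapur.
An algorithm for convex polytopes.
\emph{J. ACM}, 17(1):78--86, 1970.

\bibitem{cj}
S.~W. Cheng and R.~Janardan.
New results on dynamic planar point location.
\emph{SIAM J. Comput.}, 21(5):972--999, 1992.

\bibitem{bkos}
M.~de~Berg, M.~van Kreveld, M.~Overmars, and O.~Schwarzkopf.
\emph{Computational Geometry: Algorithms and Applications}.
Springer, 1997.

\bibitem{deg}
M.~T. Dickerson, D.~Eppstein, and M.~T. Goodrich.
Cloning Voronoi diagrams via retroactive data structures.
In \emph{Proc. 18th European Symposium on Algorithms}, LNCS 6346, pages
362--373, 2010. Theorem numbers refer to the full version, arXiv:1006.1921.

\bibitem{dey}
D.~P. Dobkin, H.~Edelsbrunner, and C.~K. Yap.
Probing convex polytopes.
In \emph{Proc. 18th ACM Symposium on Theory of Computing}, pages 424--432,
1986.

\bibitem{dk}
D.~P. Dobkin and D.~G. Kirkpatrick.
Determining the separation of preprocessed polyhedra---a unified approach.
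In \emph{Proc. 17th ICALP}, LNCS 443, pages 400--413, 1990.

\bibitem{fortune}
S.~Fortune.
A sweepline algorithm for Voronoi diagrams.
\emph{Algorithmica}, 2:153--174, 1987.

\bibitem{hkmr}
S.~Har-Peled, N.~Kumar, D.~M. Mount, and B.~Raichel.
Space exploration via proximity search.
\emph{Discrete Comput. Geom.}, 56:357--376, 2016.

\bibitem{wang}
H.~Wang.
Dynamic 3D convex hulls revisited and applications.
arXiv:2602.18653, 2026.

\end{thebibliography}

\end{document}
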